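# The largest transverse Lyapunov exponent for dynamical relaying in strongly driven delay-coupled Josephson junctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronization of the outer members of a line of three delay-coupled Josephson junctions is considered. For this system only the sum of the two transverse Lyapunov exponents has been known analytically. Here each exponent is evaluated, for a strong nonresonant rf drive and for a strong dc bias. The error bound holds on every synchronous solution, including chaotic ones. The largest exponent is a Bessel-weighted sum over the transfer reactance of the relay. Outside the error margin, the sign of this sum gives a necessary and sufficient condition for stability, and it also governs solutions far from the synchronization manifold. When the middle junction is chaotic, the manifold is shown to switch between attraction and repulsion in any given interval of delays, once the coupling is weak enough. Locking conditions are derived for drives with a phase difference or a small detuning.

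**Two distant oscillators can move identically while communicating only through a third one that does something quite different. Whether they do so is decided by one number, the largest transverse Lyapunov exponent. It usually has to be computed separately on each trajectory. We show that for strongly driven Josephson junctions it has the same leading value on all trajectories, and that this value can be read off from the linear circuit.**

## I. Introduction

Zero-lag synchronization through a relay was demonstrated by Fischer et al. [1]. Landsman and Schwartz [2] studied it in lasers, using Abel's formula for the sum of the transverse Lyapunov exponents (TLEs). Chitra and Kuriakose [3] applied this method to three Josephson junctions with damping $\beta$ and coupling $\alpha$, and obtained $\lambda_1+\lambda_2=-(\alpha+\beta)$. As they noted, a negative sum does not decide stability. They found the individual exponents, and the effects of a phase difference and of detuning, numerically.

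Relays of Kuramoto oscillators have been treated analytically [4,5]. Sufficient conditions have been obtained from Lyapunov functionals for piecewise linear circuits [6] and for networks of semipassive units [7]. For long delays, stability has been related to the exponents of a single unit [8,9], but on a chaotic orbit these must still be computed. Different orbits in one synchronization manifold can also have TLEs of opposite sign, which causes bubbling [10].

For dc-biased junctions with a linear load, perturbation theory shows that the reactive part of the coupling selects in-phase or out-of-phase motion [11–13]. This is the closest earlier work, and our formula reduces to a rule of that kind when the rf drive is absent. Squared Bessel weights are familiar from photon-assisted tunnelling [14]. The Riccati substitution and higher-order averaging [15] used below are standard tools.

In this work the load is a third nonlinear junction, reached through a delay, and its motion is not assumed to be regular. We determine both TLEs with a proved error bound and describe the fate of solutions with arbitrary initial data. To our knowledge neither has been done for this relay. Section II gives the model and the two regimes of strong drive. Section III contains the stability analysis and its application to chaos. Phase difference and detuning are treated in Section IV, and Section V discusses the results and their limits.

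## II. The Model

With $\gamma=\beta+\alpha$ and $\Gamma=\beta+2\alpha$, the equations of Ref. [3] are

$$
\begin{aligned}
\ddot\phi_j+\gamma\dot\phi_j+\sin\phi_j&=I_j(t)+\alpha\dot\phi_2(t-\tau),\qquad j=1,3,\\
\ddot\phi_2+\Gamma\dot\phi_2+\sin\phi_2&=\alpha[\dot\phi_1(t-\tau)+\dot\phi_3(t-\tau)].
\end{aligned}\tag{1}
$$

The drives are $I_1=i_{dc}+i_0\cos\Omega t$ and $I_3=i_{dc}+i_0\cos[(\Omega+\Delta\Omega)t+\theta]$. Synchronization means $\phi_1=\phi_3$ modulo $2\pi$. We put $T=2\pi/\Omega$ and write $\langle\cdot\rangle$ for the mean of a $T$-periodic function.

Equation (1) has the vector form $\mathcal L\dot\phi+\sin\phi=I$, where $I_2=0$ and $\mathcal L$ is a linear delay operator. Let $Z(\nu)$ be the impedance matrix, the inverse of $\mathcal L$ at frequency $\nu$. With $N=(\gamma+i\nu)(\Gamma+i\nu)-2\alpha^2e^{-2i\nu\tau}$,

$$
Z_{13}=Z_{31}=\frac{\alpha^2e^{-2i\nu\tau}}{(\gamma+i\nu)N},\qquad
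Z_{11}=Z_{33}=Z_{13}+\frac1{\gamma+i\nu},\qquad
Z_{21}=Z_{23}=\frac{\alpha e^{-i\nu\tau}}N. \tag{2}
$$

Since $|N|\ge\nu^2+\beta(\beta+3\alpha)$, the function $h(\nu)=\operatorname{Im}Z_{13}(\nu)/(\alpha^2\nu)$ is smooth and bounded, and

$$
|h(\nu)|\le\nu^{-4},\qquad h(\nu)=\nu^{-4}\cos2\nu\tau+O(|\nu|^{-5}). \tag{3}
$$

Let $\Phi_j$ be the steady phases of the circuit without supercurrents, and let $V_j=\dot\Phi_j$. For $\Delta\Omega=0$,

$$
\Phi_j=\omega_jt+\operatorname{Im}(a_je^{i\Omega t}),\qquad
a_j=\frac{i_0}\Omega\left[Z_{j1}(\Omega)+e^{i\theta}Z_{j3}(\Omega)\right]. \tag{4}
$$

Here $\omega_1=\omega_3=\omega=\Gamma i_{dc}/[\beta(\beta+3\alpha)]$ and $\omega_2=2\alpha\omega/\Gamma$. With detuning, the part driven by $I_3$ is taken at frequency $\Omega+\Delta\Omega$. The deviation $x=\phi-\Phi$ obeys

$$
\mathcal L\dot x=-\sin\phi. \tag{5}
$$

If all components of $\mathcal Lf$ are bounded by $F$ for $t\ge t_0$, then

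$$
|f_j(t)|\le F/\beta+Ke^{-c(t-t_0)}, \tag{6}
$$

where $K$ bounds the history of $f$ and $c>0$ satisfies $c+2\alpha(e^{c\tau}-1)\le\beta$. Indeed, the right side is a supersolution, and the comparison principle applies because the delayed terms in (1) have positive coefficients. In particular, $|\dot x_j|\le2/\beta$ eventually on every solution.

Fix positive numbers $\beta,\Omega,\alpha_0,\tau_0,\delta$, and let $0<\alpha\le\alpha_0$ and $0\le\tau\le\tau_0$. Constants $C$ and $O(\cdot)$ depend only on these five numbers unless stated otherwise. We consider two regimes, each with a small parameter $\epsilon$ and an error scale $\eta$.

*The rf regime.* Here $\Delta\Omega=0$, and each of $2\omega$, $\omega_2$, $\omega\pm\omega_2$ is at distance at least $\delta$ from $\Omega\mathbb Z$. We put

$$
\epsilon=\max_{j,t}\Big|\int_t^{t+T}e^{i\Phi_j(t')}dt'\Big|,\qquad \eta=\epsilon^3.
$$

For $\theta=0$ and fixed $\alpha,i_{dc}$, stationary phase gives $\epsilon=O(i_0^{-1/2})$. Thus all large rf amplitudes are covered, for every dc bias outside a discrete set.

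*The dc regime.* Here $\alpha\omega\ge\delta$, $0\le i_0\le\omega/\delta$, $|\Delta\Omega|\le1/\omega$, and $V_j(t)-|V_2(t-\tau)|\ge\delta\omega$ for $j=1,3$ and all $t$. We put

$$
\epsilon=\omega^{-1},\qquad\eta=\alpha^2\omega^{-5}.
$$

For fixed $\alpha,i_0$, all large dc biases are covered. So is the case $\alpha\sim1/\omega$, in which the middle junction can be chaotic.

Throughout, $\epsilon$ is sufficiently small. Estimates are understood to hold after a transient, whose length depends only on the parameters and on a bound for the initial voltages.

We write $f_1\simeq f_2$ when $f_1-f_2=\dot B+O(\eta)$ with $B=O(\epsilon)$. Integration by parts gives the following *averaging rule*: if $f$ has a primitive of size $O(\eta/\epsilon)$, and $a=O(1)$, $\dot a=O(\epsilon)$, then $fa\simeq0$.

## III. Stability analysis

Let $\theta=\Delta\Omega=0$ and $A=|a_1|$. We shall show that the largest TLE is, up to $O(\eta)$,

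$$
\boxed{\;\Lambda=-\frac1{\alpha+\beta}\sum_{n=-\infty}^{\infty}J_n(A)^2\,\frac{\operatorname{Im}Z_{13}(\omega+n\Omega)}{\omega+n\Omega}\;}\tag{7}
$$

Write $\phi_1=\sigma+w$ and $\phi_3=\sigma-w$, and put $s=\sigma-\Phi_1$. Subtracting the outer equations gives

$$
\ddot w+\gamma\dot w+\cos\sigma\sin w=0. \tag{8}
$$

Along any solution, choose $t_0$ after the transient and define $R$ by

$$
\dot R+\gamma R+R^2\cos w+\cos\sigma=0,\qquad R(t_0)=0. \tag{9}
$$

With $E=\dot w-R\sin w$, direct differentiation shows that (8) factorizes exactly:

$$
\dot w=R\sin w+E,\qquad \dot E=-(\gamma+R\cos w)E. \tag{10}
$$

In both regimes we shall exhibit a function $Q=O(\epsilon)$ with $\cos\sigma=\dot Q+O(\epsilon)$. Then $(d/dt+\gamma)(R+Q)=O(\epsilon)-R^2\cos w$. Hence $R$ exists for all $t\ge t_0$ and is $O(\epsilon)$, and $E$ decays at a rate of at least $\gamma/2$. The main task is to prove that

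$$
R\simeq\Lambda\cos w,\qquad \Lambda=O(\eta/\epsilon). \tag{11}
$$

**Proof of (11) in the rf regime.** The steps up to (14) hold for any $\theta$. Say that $f$ has type $\nu$ if $f(t+T)=e^{i\nu T}f(t)$. For $\nu\notin\Omega\mathbb Z$, the function $(e^{i\nu T}-1)^{-1}\int_t^{t+T}f$ is a primitive of $f$ of the same type. Therefore

$$
e^{i\Phi_k}=\sum_nc_{kn}e^{i(\omega_k+n\Omega)t},\qquad c_{kn}=J_n(|a_k|)e^{in\arg a_k},
$$

has a primitive $P_k=O(\epsilon)$ of type $\omega_k$. With $\nu=\omega_k+n\Omega$, define

$$
W_{jk}=\sum_nc_{kn}\frac{Z_{jk}(\nu)}{i\nu}e^{i\nu t},\qquad
M_{jk}=\langle e^{-i\Phi_j}W_{jk}\rangle=\sum_n\bar c_{jn}c_{kn}\frac{Z_{jk}(\nu)}{i\nu}, \tag{12}
$$

where $M_{jk}$ is used only for $j,k\in\{1,3\}$. The operator $\mathcal L$ maps the $k$th column of $W$ to $P_k$ times the $k$th unit vector. By (6), $W$ and $\dot W$ are $O(\epsilon)$. Hence $M_{jk}=-\langle\bar P_j\dot W_{jk}\rangle=O(\epsilon^2)$.

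Apply $\mathcal L$ to the vector with components $\dot x_j+\sum_k\operatorname{Im}(\dot W_{jk}e^{ix_k})$. The supercurrents in (5) cancel. Each remaining term contains $\dot W$ multiplied by $\dot x_k$ or by $e^{ix_k(t)}-e^{ix_k(t-\tau)}$. A first use of (6) gives $\dot x=O(\epsilon)$, and a second gives

$$
\dot x_j=-\sum_{k=1}^3\operatorname{Im}(\dot W_{jk}e^{ix_k})+O(\epsilon^2). \tag{13}
$$

For $j=1,3$, insert (13) into the identity

$$
e^{-i\phi_j}=\frac d{dt}(\bar P_je^{-ix_j})+i\bar P_je^{-ix_j}\dot x_j .
$$

The products of $\bar P_j$ with $\dot W_{jk}$ and with its conjugate have types $\omega_k-\omega$ and $-\omega_k-\omega$. All are nonresonant except the first kind with $k=1,3$, which is periodic. The averaging rule gives

$$
e^{-i\phi_j}\simeq\frac12\sum_{k=1,3}M_{jk}e^{i(x_k-x_j)}. \tag{14}
$$

Now let $\theta=0$. We can take $Q=\operatorname{Re}(P_1e^{is})$. By (13),

$$
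\dot s=-\operatorname{Im}[(\dot W_{11}+\dot W_{13})e^{is}]\cos w-\operatorname{Im}(\dot W_{12}e^{ix_2})+O(\epsilon^2).
$$

The calculation that gave (14) then gives $\cos\sigma\simeq\frac12\operatorname{Re}(M_{11}+M_{13})\cos w$.

By (2), $W_-=W_{11}-W_{13}$ satisfies $\ddot W_-+\gamma\dot W_-=e^{i\Phi_1}$. Thus $d/dt+\gamma$ applied to $R+\operatorname{Re}(\dot W_-e^{is})$ is $O(\epsilon^2)$, and so this sum is itself $O(\epsilon^2)$. Consequently

$$
R^2\cos w\simeq\tfrac12\langle|\dot W_-|^2\rangle\cos w=-\tfrac12\operatorname{Re}(M_{11}-M_{13})\cos w .
$$

Substituting in (9) and using $\dot R\simeq0$, we obtain $\gamma R\simeq-\operatorname{Re}M_{13}\cos w$. By (12), this is (11).

**Proof of (11) in the dc regime.** Here the effect can be as small as $\omega^{-6}$, while the motion of the middle junction is unknown. We treat the signal from that junction as a given function of time and control its derivatives. The steps up to (20) allow any $\theta$ and $\Delta\Omega$ in the regime.

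Put $\mu=\alpha\omega$. The equation $\dot V_2+\Gamma V_2=\alpha(V_1+V_3)(t-\tau)$ gives $V_2\ge2\delta\mu/\Gamma$ and $V_2^{(k)}=O(\mu)$. Also $V_{1,3}^{(k)}=O(\omega)$. Hence, for all three junctions,

$$
\sin\phi_j=-\frac d{dt}\frac{\cos\phi_j}{V_j}+O(1/V_j).
$$

In the same way we can take $Q=\sin\sigma/V_1$. Applying (6) to the vector with components $\dot x_j-\cos\phi_j/V_j$ gives $\dot x=O(1/\mu)$.

Let $\dot q+\gamma q=\alpha\dot x_2(t-\tau)$ with $q(0)=0$, so that $q=O(1/\omega)$. Fix $j\in\{1,3\}$ and put $v=V_j+q$. Then $p=\dot\phi_j-v$ obeys

$$
\dot p=-\gamma p-\sin\phi_j .
$$

It follows that $p$, and therefore $\dot x_1$ and $\dot x_3$, are $O(1/\omega)$.

Differentiating (5) repeatedly gives, by induction, $x^{(k)}=O(\omega^{k-2})$ for $k\ge2$. It then gives $x_{1,3}^{(6)}=-V_{1,3}^4\sin\phi_{1,3}+O(\omega^3)$. For the middle junction, $\dot\phi_2$ and $\ddot\phi_2$ are $O(\mu)$, and

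$$
x_2^{(k)}=-\Gamma x_2^{(k-1)}-(\sin\phi_2)^{(k-2)}+\alpha(x_1+x_3)^{(k-1)}(t-\tau).
$$

A second induction shows that $x_2^{(k)}$ and $\phi_2^{(k)}$ are $O(\mu\omega^{k-3})$ for $k\ge3$. Since $q^{(k)}=-\gamma q^{(k-1)}+\alpha x_2^{(k)}(t-\tau)$,

$$
d_k:=v^{(k)}/v=O(1+\alpha^2\omega^{k-3}). \tag{15}
$$

Write $y=\phi_2(t-\tau)$, and $y_k=\phi_k(t-2\tau)$ for $k=1,3$. The same recursions give, with errors $O(\alpha^2\omega^3)$,

$$
\begin{aligned}
v^{(6)}&=-\alpha\dot y^4\sin y,\\
v^{(7)}&=-\alpha\dot y^5\cos y+\alpha[(\gamma+\Gamma)\dot y^4-10\dot y^3\ddot y]\sin y-\alpha^2\sum_{k=1,3}V_k(t-2\tau)^4\sin y_k .
\end{aligned}\tag{16}
$$

We next construct an approximately invariant curve $p=g(\phi,t)$ and a phase $\phi+S(\phi,t)$ on it. With $D=\partial_t+(v+g)\partial_\phi$, they will satisfy $g=O(\omega^{-1})$, $S=O(\omega^{-2})$ and

$$
Dg+\gamma g+\sin\phi=G+O(\eta),\qquad DS+g=b(t)+O(\eta), \tag{17}
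$$

$$
G(\phi,t)=\frac{\alpha^2}2\sum_{k=1,3}\frac{V_k(t-2\tau)^4}{V_j(t)^8}\sin(\phi-y_k). \tag{18}
$$

All these functions are trigonometric polynomials in $\phi$ of bounded degree, and $O(\cdot)$ refers to their coefficients.

Start with $g_1=\cos\phi/v$ and $S_1=0$. For $n=1,\dots,6$, define functions of zero mean in $\phi$ by

$$
\begin{aligned}
v\,\partial_\phi g_{n+1}&=-(\partial_t+\gamma)g_n-\tfrac12\partial_\phi\sum_{k+l=n}g_kg_l,\\
v\,\partial_\phi S_{n+1}&=b_n-g_n-\partial_tS_n-\sum_{k+l=n}g_k\partial_\phi S_l ,
\end{aligned}\tag{19}
$$

where $b_n(t)$ is the $\phi$-mean of the last sum. Both right sides have zero mean, so the recursion can be solved.

Each term is a constant times a monomial $v^{-n}d_{k_1}\cdots d_{k_r}e^{im\phi}$. Call $n$ its order and $\sum k_i$ its weight. Differentiation in $t$ keeps the order and raises the weight by one. By induction, $g_n$ and $S_n$ have order $n$ and weights at most $n-1$ and $n-2$, respectively. For $m\ne\pm1$, both bounds on the weight improve by two.

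A monomial of order $n\ge7$ and weight at most $n$ is $O(\eta)$, unless it contains a factor $d_k$ with $k\ge n-1$. To see this, expand the product of the bounds (15):

- The term with no factor $\alpha^2$ is $O(\omega^{-7})$, which is $O(\eta)$ because $\alpha\omega\ge\delta$.
- A term with one such factor is $O(\alpha^2\omega^{k-3-n})$.
- A term with several is $O(\alpha^2\omega^{-6})$.

For $g=g_1+\dots+g_7$, the left side of the first equation in (17) equals

$$
(\partial_t+\gamma)g_7+\tfrac12\partial_\phi\sum_{k+l\ge7}g_kg_l .
$$

By the rule just proved, only the monomials $v^{-7}d_7$, $v^{-7}d_6$ and $v^{-7}d_1d_6$ with $m=\pm1$ can exceed $O(\eta)$. The highest derivative enters $g_n$, for $n\ge2$, as $-v^{-n}d_{n-1}\partial_\phi^n\sin\phi$. The term containing $d_7$ is therefore $v^{-8}v^{(7)}\cos\phi$.

Say that $c(t)e^{i(\phi+Y)}+\text{c.c.}$ has class $l$ if $Y\in\{y,-y,y_1,y_3\}$ and if $c$ and its first $5-l$ derivatives are $O(\alpha^2\omega^{-l})$. A term of class 5 is $O(\eta)$. Insert (16) and use

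$$
-\sin y_k\cos\phi=\tfrac12[\sin(\phi-y_k)-\sin(\phi+y_k)].
$$

Since $\dot y,\ddot y,\dddot y=O(\mu)$, the surviving terms are $G+O(\eta)$ plus terms of classes 3 and 4.

For each $Y$ we have $v+\dot Y\ge\delta\omega/2$, and the first two derivatives of $v+\dot Y$ are $O(\omega)$. Subtracting

$$
\frac{c\,e^{i(\phi+Y)}}{i(v+\dot Y)}+\text{c.c.}
$$

from $g$ therefore replaces a residual term of class $l$ by one of class $l+1$. It changes $g\partial_\phi g$ by only $O(\eta)$. Two such steps establish the first equation in (17). The total correction $\tilde g$ consists of terms of classes 4 and 5.

For $S=S_2+\dots+S_7$ and $b=\sum b_n$, the residual of the second equation is

$$
g_7+\partial_tS_7+\sum_{k+l\ge7}g_k\partial_\phi S_l+\tilde g+O(\eta).
$$

Only $\tilde g$ and $v^{-7}d_6e^{\pm i\phi}$ can exceed $O(\eta)$, and up to $O(\eta)$ they consist of terms of class 4. One subtraction of the same kind, now from $S$, completes (17).

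By (17), the distance $\zeta_j=p-g(\phi_j,t)$ from the curve obeys $\dot\zeta_j=-(\gamma+\partial_\phi g)\zeta_j-G+O(\eta)$. Hence

$$
\zeta_j=O(\omega\eta),\qquad\gamma\zeta_j\simeq-G(\phi_j,t),\qquad \dot x_j\simeq q+b+\zeta_j . \tag{20}
$$

The last relation comes from differentiating $\phi_j+S(\phi_j,t)$.

Now take identical drives, so that $v,g,S,b,G$ are the same for both outer junctions. For a trigonometric polynomial $f$, put

$$
[f]=\frac{f(\sigma+w,t)-f(\sigma-w,t)}{2\sin w}.
$$

This is a trigonometric polynomial in $(\sigma,w)$ of the same size as $f$, and $[\sin\phi]=\cos\sigma$. Let $\mathcal D$ denote differentiation along $\dot\phi_j=v+g(\phi_j,t)$, $j=1,3$. Then

$$
\mathcal Dw=[g]\sin w,\qquad\mathcal D[f]=[Df]-[f][g]\cos w,\qquad \frac d{dt}=\mathcal D+\sum_{j=1,3}\zeta_j\partial_{\phi_j}.
$$

Equations (9), (17) and (20) show that $\rho=R-[g]$ satisfies

$$
\dot\rho=-\{\gamma+(R+[g])\cos w\}\rho-[G]+O(\eta).
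$$

Thus $\rho=O(\omega\eta)$ and $\gamma\rho\simeq-[G]$.

The part $[g]$ of $R$ makes no contribution. To see this, put $w_*=w+[S]\sin w$ and

$$
B_*=-\int_0^{[S]}\frac{\sin w\,d\xi}{\sin(w+\xi\sin w)} .
$$

The integrand extends smoothly to $\sin w=0$, so $B_*$ and its phase derivatives are $O(\omega^{-2})$. For $\sin w\neq0$ we have $B_*=-\int_w^{w_*}dw'/\sin w'$. Since $[b]=0$,

$$
\mathcal DB_*=[g]-[g+DS]\frac{\sin w}{\sin w_*}=[g]+O(\eta).
$$

By continuity this holds for all $w$. Hence $[g]\simeq0$ and $\gamma R\simeq-[G]$.

Let $\Psi=\Phi_1(t)-\Phi_1(t-2\tau)$, which is periodic. As $\dot x_{1,3}=O(1/\omega)$, Eq. (18) gives

$$
[G]=\alpha^2\,\frac{V_1(t-2\tau)^4}{V_1(t)^8}\cos\Psi\cos w+O(\eta).
$$

The averaging rule replaces the periodic factor by its mean. The fraction differs from $V_1(t-2\tau)^{-4}$ by $c(t)\dot\Psi$, where $c$ is periodic and $\dot c=O(\omega^{-5})$. Since $\langle c\dot\Psi\cos\Psi\rangle=-\langle\dot c\sin\Psi\rangle$, Eq. (11) follows once we show that

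$$
\Lambda=-\frac{\alpha^2}\gamma\left\langle\frac{\cos\Psi}{V_1(t-2\tau)^4}\right\rangle+O(\eta). \tag{21}
$$

Put $\nu_n=\omega+n\Omega$. Because $A\Omega\le(1-\delta)\omega$, the terms of (7) with $\nu_n/\omega\notin[\delta/2,3]$ have exponentially small total weight. Choose a smooth compactly supported function $\chi(z)=\int\hat\chi(\xi)e^{iz\xi}d\xi$ equal to $z^{-4}$ on that interval. Parseval's identity and Taylor's formula give

$$
\begin{aligned}
\sum_nJ_n(A)^2\chi(\nu_n/\omega)e^{-2i\nu_n\tau}
&=\int\hat\chi(\xi)\big\langle e^{i\Phi_1(t-2\tau+\xi/\omega)-i\Phi_1(t)}\big\rangle d\xi\\
&=\big\langle\chi\big(V_1(t-2\tau)/\omega\big)e^{-i\Psi}\big\rangle+O(1/\omega).
\end{aligned}
$$

Together with (3), this proves (21), and hence (11).

**The exponents and the nonlinear motion.** On a synchronous solution, the transverse variational equation is $\ddot\xi+\gamma\dot\xi+\xi\cos\sigma=0$. As in (10), it factorizes into $\dot\xi=R\xi+E$ and $\dot E=-(\gamma+R)E$. One solution is $E=0$, $\xi=\exp\int R$. A second has $E\ne0$ and

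$$
\xi(t)=-\int_t^\infty e^{\int_{t'}^tR}E(t')\,dt'=O(|E(t)|).
$$

The exponents are therefore the time averages of $R$ and of $-\gamma-R$, which are given by (11).

For a general solution, write (11) as $R=\Lambda\cos w+\dot B+O(\eta)$. Let $\hat w$ be the image of $w$ under the flow of the vector field $\sin w$ for time $-B$. Then $\hat w=w+O(\epsilon)$ and $\partial\hat w/\partial w=\sin\hat w/\sin w=1+O(\epsilon)$. Equation (10) becomes

$$
\frac{d\hat w}{dt}=(\Lambda\cos\hat w+\ell)\sin\hat w+\hat E,\qquad|\ell|\le C_1\eta,\quad|\hat E|\le2|E|. \tag{22}
$$

We extend the transient until $|\hat E|\le\eta$. Suppose that $\kappa=(2C_1+4)\eta/|\Lambda|\le1/2$. Put $z=|\sin\hat w|$ and $c=|\cos\hat w|$. Wherever $c\ge\kappa$,

$$
\operatorname{sgn}(\Lambda)\,\dot z\ge c\left(\tfrac12|\Lambda|cz-|\hat E|\right). \tag{23}
$$

The right side is positive at $c=\kappa$, so this boundary can be crossed in only one direction.

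Let $\Lambda<0$. Once $c\ge\kappa$, this inequality persists, and $\dot z\le-\frac12|\Lambda|\kappa^2z+|\hat E|$. Hence $z\to0$, and (22) gives a decay rate of at least $|\Lambda|-C_1\eta$. By (10), $\dot w$ decays too. Small deviations stay small, because (8) amplifies them by only a bounded factor during the transient.

Let $\Lambda>0$. A solution that reaches $c\le\kappa$ stays there. Any other solution has $\dot z\ge\frac12\Lambda\kappa^2z-|\hat E|$ with $z$ bounded, which forces $z(t)\le\int_t^\infty|\hat E|$.

To see that escape does occur, perturb the outer phases of a synchronous solution by $\pm a\cos\varphi$ and their voltage histories by $\pm a\sin\varphi$, with $a$ small. Changing $\varphi$ by $\pi$ exchanges the outer junctions. Hence $\dot w(t_0)=0$ for some $\varphi$, and uniqueness in (8) gives $\sin w(t_0)\ne0$. For this solution $E\equiv0$ and $z$ never vanishes, so it must reach $c\le\kappa$. We have proved the following.

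> **Result 1.** Let the drives be identical, and let $\epsilon$ be sufficiently small in either regime.
>
> (a) On every synchronous solution,
> $$\lambda_1=\Lambda+O(\eta),\qquad\lambda_2=-(\alpha+\beta)-\Lambda+O(\eta).$$
> If the limits defining the exponents do not exist, this holds for both the upper and the lower limits.
>
> (b) If $\Lambda<-C\eta$, the synchronization manifold is stable. Every solution synchronizes exponentially, unless $\phi_1-\phi_3$ stays within $C\eta/|\Lambda|$ of $\pi$ (mod $2\pi$) at all times after the transient.
>
> (c) If $\Lambda>C\eta$, every synchronous solution is unstable. Every solution eventually stays within $C\eta/|\Lambda|$ of antiphase, unless it approaches the manifold at the fast rate $\gamma/2$ or more.

**Dependence on the parameters.** First fix $\alpha$ and a nonresonant $i_{dc}$, and let $i_0\to\infty$. For $|n|\le\sqrt A$ one has [16]

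$$
J_n(A)^2=\frac{1+(-1)^n\sin2A}{\pi A}+O\!\left(\frac{1+n^2}{A^2}\right).
$$

By (3), the other terms of (7) contribute $O(A^{-2})$. Let $H_e$ and $H_o$ be the sums of $h(\nu_n)$ over even and odd $n$. Then

$$
\lambda_1=-\frac{\alpha^2}{\pi\gamma A}\big[(1+\sin2A)H_e+(1-\sin2A)H_o\big]+O(A^{-3/2}). \tag{24}
$$

The values $\alpha=0.37$, $\beta=0.3$, $\Omega=0.6$, $i_{dc}=0.3$ of Ref. [3] are nonresonant, since $\omega/\Omega=520/423$ and $\omega_2/\Omega=370/423$. Substitution in (2) gives the following rounded values.

| $\tau$ | $h(\nu_{-2})$ | $h(\nu_{-1})$ | $h(\nu_0)$ |
|---|---|---|---|
| $0$ | $-3.06$ | $-15.2$ | $-0.64$ |
| $5\pi$ | $1.03$ | $13.3$ | $-0.25$ |

By $|h|\le\nu^{-4}$, the remaining even terms total less than $0.25$ in absolute value, and the remaining odd terms less than $1.2$. Thus $H_e$ and $H_o$ are both negative at $\tau=0$ and both positive at $\tau=5\pi$. For all sufficiently large $i_0$, synchronization is unstable without delay and is stabilized by the delay $5\pi$. The sum of the exponents is $-0.67$ in both cases.

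Next fix $\alpha$ and $i_0$, and let $i_{dc}\to\infty$. Equation (21) gives

$$
\lambda_1=-\frac{\alpha^2}{\gamma\omega^4}\Big[J_0(2A\sin\Omega\tau)\cos2\omega\tau+O(1/\omega)\Big]. \tag{25}
$$

The Bessel factor is analytic in $\tau$ and equals 1 at $\tau=0$, so it has finitely many zeros in $[0,\tau_0]$. The delays left undecided by Result 1 therefore have measure tending to zero. In the limit, half of the delays are stable.

**A chaotic relay.** Suppose that the single junction

$$
\ddot y+\beta\dot y+\sin y=f\,(1+r\cos\Omega t),\qquad f>0,\quad0<r<1, \tag{26}
$$

has a hyperbolic horseshoe. Such parameters are provided by Melnikov's method [17]. For each $\beta$ below the critical damping, about $1.19$, the equation with $r=0$ has a saddle loop $y_h$ with $\dot y_h>0$ at some $f\in(0,1)$ [18]. The Melnikov function is a sinusoid with amplitude proportional to $|\int e^{(\beta+i\Omega)t}\dot y_h\,dt|$. The integral is analytic in $\Omega$ and positive at $\Omega=0$. Hence a horseshoe exists for small $r$, for all $\Omega$ outside a discrete set.

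Choose $\omega=f/(2\alpha)$ and $i_0=r\omega|\gamma+i\Omega|$, and let $\alpha\to0$. Constants may now depend on $f$ and $r$. We are in the dc regime, and $A\Omega=r\omega+O(\alpha)$. On the synchronization manifold,

$$
\ddot\phi_2+\Gamma\dot\phi_2+\sin\phi_2=2\alpha(V_1+\dot x_1)(t-\tau). \tag{27}
$$

After a shift of time, this is an $O(\alpha)$ perturbation of (26).

Fix an orbit of the horseshoe. Its linearization has an exponential dichotomy on the whole line, with constants independent of the orbit. By the usual contraction argument [19], for each $x_1$ with $|\dot x_1|\le2/\beta$, Eq. (27) has a locally unique solution within $O(\alpha)$ of this orbit in $C^1(\mathbb R)$. Compactness and uniqueness make this solution continuous in $x_1$ for locally uniform $C^1$ convergence.

Define $\tilde x_1$ as the solution, with $\tilde x_1(0)=0$ and bounded derivative, of

$$
\ddot{\tilde x}_1+\gamma\dot{\tilde x}_1=-\sin(\Phi_1+x_1)+\alpha(\dot\phi_2-V_2)(t-\tau).
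$$

The right side is at most $1+O(\alpha)$ in absolute value. So $x_1\mapsto\tilde x_1$ preserves the compact convex set of functions with $x_1(0)=0$, $|\dot x_1|\le2/\beta$ and $\operatorname{Lip}\dot x_1\le4$. The Schauder–Tychonoff theorem gives a fixed point, which is a synchronous solution of (1). Different itineraries in the horseshoe separate by a fixed distance, and so do the corresponding solutions.

Finally, $\Psi$ oscillates sinusoidally about $2\omega\tau$ with signed amplitude $X=2A\sin\Omega\tau$. On a closed interval of delays where $\sin2\Omega\tau\ne0$, stationary phase in (21) gives

$$
\Lambda=-\frac{\alpha^2}{\gamma\omega^4\sqrt{2\pi|X|}}\sum_\pm\frac{\cos\!\big[2\omega\tau\pm(X-\frac\pi4\operatorname{sgn}X)\big]}{(1\pm r\cos\Omega\tau)^4}+O(\eta). \tag{28}
$$

The two amplitudes differ by a fixed amount, and both phases increase with $\tau$ at a rate of order $\omega$. At the extrema of the larger term, $\Lambda$ therefore takes both signs, with size $\alpha^2\omega^{-9/2}\gg\eta$.

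> **Result 2.** With these drives and $\alpha$ sufficiently small, for every $\tau\in[0,\tau_0]$ each orbit of the horseshoe is followed within $O(\alpha)$ by the middle junction of a synchronous solution. The motion in the manifold thus has positive topological entropy. For $\alpha$ sufficiently small, any prescribed subinterval of $[0,\tau_0]$ contains open sets of delays for which Result 1(b) holds, and open sets for which Result 1(c) holds.

## IV. Effect of phase difference and frequency detuning

Unequal drives rule out complete synchronization [3], but the outer junctions may still lock. The relevant variable is

$$
u=x_1-x_3=(\phi_1-\phi_3)-(\Phi_1-\Phi_3).
$$

In the rf regime, the equation $\ddot u+\gamma\dot u=\sin\phi_3-\sin\phi_1$ and (14) give an Adler equation,

$$
\dot u\simeq F(u)=\frac1{2\gamma}\operatorname{Im}\big[M_{11}-M_{33}+(M_{13}+\bar M_{31})e^{-iu}\big]. \tag{29}
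$$

In the dc regime we now fix $\alpha$ and $i_0$, and let constants depend on them. Then $v=\omega+O(1)$ and $d_1=O(1/\omega)$. The term $b_n$ in (19) has order $n\ge3$ and weight at most $n-3$. Hence $b=c_3v^{-3}+c_4v^{-4}+O(\omega^{-5})$, with the same constants for both junctions.

The two functions $b$ therefore differ by $-3c_3\omega^{-4}(V_1-V_3)+O(\omega^{-5})\simeq0$. Equations (18) and (20) give

$$
\dot u\simeq\frac{\alpha^2}{2\gamma\omega^4}\sum_{k=1,3}\big[\sin(y_k-\phi_1)-\sin(y_k-\phi_3)\big]. \tag{30}
$$

For $\Delta\Omega=0$, the averaging rule turns this into (29), with (12) replaced by

$$
M_{jk}=\alpha^2\omega^{-4}e^{-2i\omega\tau}J_0\big(|a_ke^{-2i\Omega\tau}-a_j|\big). \tag{31}
$$

In both regimes $F'=O(\eta/\epsilon)$. Thus (29) means that a variable $U=u+O(\epsilon)$ obeys $\dot U=F(U)+O(\eta)$. If $F$ takes both signs beyond the error, $U$ is confined between barriers. If $F$ keeps one sign beyond the error, $U$ drifts.

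> **Result 3.** Let $\Delta\Omega=0$ and let $\theta$ be arbitrary. Take $M_{jk}$ from (12) in the rf regime, or from (31) in the dc regime with $\alpha,i_0$ fixed. Put
> $$L=|M_{13}+\bar M_{31}|-|\operatorname{Im}(M_{11}-M_{33})|.$$
> If $L>C\eta$, then $\phi_1-\phi_3$ is bounded on every solution. If $L<-C\eta$, then $|\phi_1-\phi_3|$ grows linearly on every solution.

To treat detuning, stay in the dc regime with $\alpha,i_0$ fixed, and let $\omega^{-3}\le|\Delta\Omega|\le\omega^{-1}$. Up to $O(1/\omega)$, the phases $\Phi_j$ are given by (4) with $\theta$ replaced by $\vartheta=\theta+\Delta\Omega\,t$. Since $\dot\vartheta=O(\epsilon)$, averaging (30) over the rf period gives $\dot U=F(U,\vartheta)+O(\omega^{-5})$.

Let $F_0(U)$ be the mean of $F$ over $\vartheta$, and let $H$ be the zero-mean solution of $\Delta\Omega\,\partial_\vartheta H=F-F_0$. Both $H$ and $\partial_UH$ are $O(1/\omega)$, while $\dot U=O(\omega^{-4})$. Hence $U_*=U-H$ obeys $\dot U_*=F_0(U_*)+O(\omega^{-5})$.

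The mean over the two drive phases factorizes into two Bessel functions. After this averaging, $M_{11}=M_{33}$ and $M_{13}=M_{31}$, so the constant term in (29) vanishes. We obtain $F_0=-\alpha^2K\sin U/(\gamma\omega^4)$, where, with $Z=Z(\Omega)$,

$$
K=\cos(2\omega\tau)\,J_0\!\Big(\frac{i_0}\Omega|Z_{13}e^{-2i\Omega\tau}-Z_{11}|\Big)\,J_0\!\Big(\frac{i_0}\Omega|Z_{11}e^{-2i\Omega\tau}-Z_{13}|\Big). \tag{32}
$$

For $K>0$, the variable $U_*$ moves towards $0$ (mod $2\pi$) wherever $|\sin U_*|>C/(K\omega)$. Adding back $\Phi_1-\Phi_3$ gives the last result.

> **Result 4.** Under these conditions, let $K>C/\omega$. Unless $u$ stays within $C/(K\omega)$ of $\pi$ at all times after the transient, every solution eventually satisfies
> $$\phi_1-\phi_3=\frac{i_0}\Omega\operatorname{Im}\frac{(1-e^{i(\theta+\Delta\Omega t)})\,e^{i\Omega t}}{\gamma+i\Omega}+O\Big(\frac1{K\omega}\Big)\pmod{2\pi}.$$

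The envelope of the leading term vanishes at intervals of $2\pi/|\Delta\Omega|$. In this regime, this establishes periodic returns to approximate synchrony of the kind seen numerically in Ref. [3].

## V. Result and Discussion

For strong drives, the sum rule $\lambda_1+\lambda_2=-(\alpha+\beta)$ has been sharpened to the evaluation of each exponent through Eq. (7). Almost all of the contraction belongs to $\lambda_2$. Stability is decided by the small remainder $\lambda_1$, which is set by the transfer reactance at the Josephson frequency and its rf sidebands. The delay can give $\lambda_1$ either sign, for any damping and any coupling.

The estimate holds on every synchronous solution. When $\Lambda<-C\eta$, the manifold therefore contains no transversally unstable orbit, and the mechanism of bubbling is absent even when the relay is chaotic. The same calculation gives the locking threshold under a phase difference and the beat law under detuning.

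The results have limits. The constants have not been evaluated, so we make no claim about the moderate amplitude $i_0=1.2$ used in the simulations of Ref. [3]. The Shapiro steps and the other resonances listed in Section II are excluded from the rf regime, and the margin $|\Lambda|\le C\eta$ is undecided. The exceptional solutions in Results 1 and 4 have been located, but not shown to form a null set. The chaotic set of Result 2 is not claimed to be an attractor within the synchronization manifold.

## References

1. I. Fischer et al., Phys. Rev. Lett. **97**, 123902 (2006).
2. A. S. Landsman and I. B. Schwartz, Phys. Rev. E **75**, 026201 (2007).
3. Chitra R. N. and V. C. Kuriakose, *Phase effects on synchronization by dynamical relaying in delay-coupled systems*, arXiv:0708.2759.
4. M. de Sousa Vieira, arXiv:0705.1807.
5. Y. Qin, Y. Kawano and M. Cao, arXiv:2102.10216.
6. R. Suresh et al., *Zero-lag synchronization in coupled time-delayed piecewise linear electronic circuits*, arXiv:1301.7588.
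7. E. Steur, T. Oguchi, C. van Leeuwen and H. Nijmeijer, Chaos **22**, 043144 (2012).
8. V. Flunkert, S. Yanchuk, T. Dahms and E. Schöll, Phys. Rev. Lett. **105**, 254101 (2010).
9. S. Heiligenthal et al., Phys. Rev. Lett. **107**, 234102 (2011).
10. V. Flunkert, O. D'Huys, J. Danckaert, I. Fischer and E. Schöll, Phys. Rev. E **79**, 065201(R) (2009).
11. A. K. Jain, K. K. Likharev, J. E. Lukens and J. E. Sauvageau, Phys. Rep. **109**, 309 (1984).
12. K. Wiesenfeld and J. W. Swift, Phys. Rev. E **51**, 1020 (1995).
13. A. A. Chernikov and G. Schmidt, Phys. Rev. E **52**, 3415 (1995).
14. P. K. Tien and J. P. Gordon, Phys. Rev. **129**, 647 (1963).
15. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).
16. I. Krasikov, LMS J. Comput. Math. **17**, 209 (2014).
17. F. M. A. Salam and S. S. Sastry, IEEE Trans. Circuits Syst. **32**, 784 (1985).
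18. M. Levi, F. C. Hoppensteadt and W. L. Miranker, Quart. Appl. Math. **36**, 167 (1978).
19. K. J. Palmer, J. Differential Equations **55**, 225 (1984).
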